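\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nst}{N^{\mathrm{st}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{On optimality of stable $k$-regular maps to Grassmannians\\ via algebras of socle degree two}
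\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth $k$-regular map from an $n$-dimensional ball to $\Gr(\tau,N)$ is \emph{stable} if all nearby maps are $k$-regular too. We prove that, for fixed $k$ and $\tau$, the least $N$ admitting a stable map is $(k-1)n+o(n)$. This holds over $\CC$ for all $k$ and $\tau$, and over $\RR$ unless $\tau=1$ and $k$ is odd. In the classical real case, when $k$ is even and not a power of two, the answer exceeds by a linear term everything that Stiefel--Whitney classes of the configuration space can give.

The lower bound comes from a statement about all $C^2$ maps: below this dimension, every $k$-regular one satisfies a universal differential equation of second order. The main step is a Borsuk--Ulam theorem for symmetric matrices of bounded rank, proved in complex bordism. The problem for arbitrary continuous maps remains open.
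\end{abstract}

\tableofcontents

\section{Introduction}

Let $\KK$ be $\RR$ or $\CC$. A continuous map $\KK^n\to\KK^N$ is \emph{$k$-regular} if it sends any $k$ distinct points to linearly independent vectors. More generally, a map to the Grassmannian $\Gr(\tau,N)$ of $\tau$-dimensional subspaces of $\KK^N$ is \emph{$k$-regular} if the subspaces attached to any $k$ distinct points are in direct sum \cite{JK}. The problem of finding the least possible $N$ goes back to Chebyshev and Borsuk, see \cite{BJJM}.

For fixed $k$, the constructions of Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM}, and of Jelisiejew and Keneshlou \cite{JK}, give $N=(k-1)n+O(1)$. It is conjectured in \cite{BJJM} that for $\KK=\CC$ and $\tau=1$ the minimum is $(k-1)n+1$.

The known lower bounds come from the configuration space, following Cohen and Handel \cite{CH}. Write $\alpha_p(k)$ for the sum of the digits of $k$ in base $p$, and put $\alpha=\alpha_2$. If $n$ is a power of a prime $p$, then
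\begin{equation}\label{eq:known}
N\geq (k-\alpha_p(k))\,n+\alpha_p(k).
\end{equation}
This is due to Chisholm \cite{Ch} over $\RR$, for $p=2$, and to Blagojevi\'c, Cohen, L\"uck and Ziegler \cite{BCLZ} over $\CC$. See \cite{BCCLZ} for other $n$. So in general the two sides differ already in the coefficient of $n$. For $k=6$, it lies between $4$ and $5$.

We close this gap for maps which survive small perturbations. Call a smooth map from a closed ball in $\KK^n$ to $\Gr(\tau,N)$ \emph{stably $k$-regular} if it has a $C^\infty$-neighbourhood consisting of $k$-regular maps. Smoothness is meant in the real sense, also when $\KK=\CC$. Let $\Nst_\KK(\tau,n,k)$ be the least $N$ for which such a map exists.

\begin{theorem}\label{thm:main}
Fix $\KK$, $\tau\geq1$ and $k\geq2$. If $\KK=\RR$ and $\tau=1$, assume that $k$ is even. Then there is an $\eta>0$ such that
\[
(k-1)n-O(n^{1-\eta})\;\leq\;\Nst_\KK(\tau,n,k)\;\leq\;(k-1)n+\tau k .
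\]
For infinitely many $n$ the error in the lower bound is at most a constant depending on $k$.
\end{theorem}

The table compares the coefficients of $n$ for $\tau=1$.
\begin{center}
\begin{tabular}{l c c c c c}
\hfill$k=$ & $4$ & $6$ & $10$ & $14$ & $30$\\
\toprule
lower bound \eqref{eq:known} over $\RR$ & $3$ & $4$ & $8$ & $11$ & $26$\\
lower bound \eqref{eq:known} over $\CC$, best $p$ & $3$ & $4$ & $8$ & $12$ & $28$\\
exact value for stable maps, over $\RR$ and $\CC$ & $3$ & $5$ & $9$ & $13$ & $29$
\end{tabular}
\end{center}
The mod $2$ cohomology of the unordered configuration space of $k$ points in $\RR^n$ vanishes above degree $(n-1)(k-\alpha(k))$, by \cite{Co}. Hence its Stiefel--Whitney classes cannot give more than \eqref{eq:known}, and the obstruction found here is of a different kind. Over $\CC$, Theorem~\ref{thm:main} confirms the conjecture of \cite{BJJM} to leading order, for every $k$, within the class of stable maps.

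The upper bound follows the method of \cite{BJJM,JK}; we only add the proof of stability. The lower bound is a consequence of the next result, which assumes no stability. We describe a map to the Grassmannian by a \emph{frame}, that is, a map to $\Hom_\KK(\KK^\tau,\KK^N)$.

\begin{theorem}\label{thm:pde}
Let $\KK,\tau,k$ be as in Theorem~\ref{thm:main}. There are constants $C,\eta>0$ with the following property. If $N<(k-1)n-Cn^{1-\eta}$, then there is a nonzero real polynomial $P$ on the space of $2$-jets of frames such that
\[
P\bigl(f(x),Df(x),D^2f(x)\bigr)=0
\]
for every $k$-regular frame $f$ of class $C^2$ on an open subset of $\KK^n$, and every $x$ in that subset.
\end{theorem}

These theorems do not determine the least $N$ for arbitrary continuous maps. They also leave open whether some special solution of $P=0$ is $k$-regular in lower dimension.

The larger part of the work is the following statement of real linear algebra. We write $uv\in\Sym^2\RR^d$ for the symmetric product of two vectors.

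\begin{theorem}\label{thm:matrices}
Fix $r\geq1$. Let $L\colon\Sym^2\RR^d\to\RR^M$ be a linear map whose kernel contains no nonzero element of the form $u_1v_1+\dots+u_rv_r$. Then
\[
M\geq 2rd-O(d^{1-\eta}),
\]
where $\eta>0$ and the implied constant depend only on $r$. For infinitely many even $d$ the error is at most a constant depending on $r$.
\end{theorem}

For special $d$, bounds of this type follow from the parity of degrees of determinantal varieties \cite{FFL,Xu}. For $r=1$ the theorem is a weak form of the nonimmersion results for real projective spaces obtained by the method of Astey \cite{As} and Davis \cite{Da}. Our argument extends their use of complex bordism to $2$-tori of higher rank.

There is also an application to a problem of Perles, see \cite{KW}. An embedding is \emph{$r$-neighbourly} if any $r$ points of its image are exactly the points of contact of some supporting hyperplane. Vassiliev \cite{Va} studied the stable version and obtained the lower bound $(2r-\alpha(r))n-O(1)$ for $n$ a power of two. The term $\alpha(r)$ can be replaced by $1$.

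\begin{corollary}\label{cor:neighbourly}
Fix $r\geq1$. If a smooth embedding of the closed $n$-ball in $\RR^N$ has a $C^\infty$-neighbourhood consisting of $r$-neighbourly embeddings, then $N\geq(2r-1)n-o(n)$.
\end{corollary}

\subsection{Proof ideas I: limits of secant spaces}

When $k=2r+2$ points collide, they can approach a Gorenstein scheme with Hilbert function $(1,2r,1)$. Its span contains the functionals
\[
\psi\longmapsto \sum_{i=1}^r D^2\psi(0)(u_i,v_i)+D\psi(0)w .
\]
In \cite{BJJM,JK} such limits are something for a projection to avoid. We use them as an obstruction, in three steps.
\begin{enumerate}
\item If $N$ is small, then by Theorem~\ref{thm:matrices} every $2$-jet is annihilated by one of these functionals.
\item For a $2$-jet outside a fixed hypersurface, this zero is transversal.
\item A transversal zero persists when the collision is undone. It yields a linear dependence among $k$ actual points.
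\end{enumerate}
The gain over \eqref{eq:known} comes from symmetry. The limit does not change when a single pair $(u_i,v_i)$ is replaced by $(-u_i,-v_i)$, although the colliding configuration does. So a group $(\ZZ/2)^{r+1}$ acts on the problem in the limit, and the configuration space does not see this action.

\subsection{Proof ideas II: a computation in complex bordism}

A map $L$ as in Theorem~\ref{thm:matrices} forces an Euler class to vanish on a quotient of a product of spheres by $(\ZZ/2)^{r+1}$. This quotient is a torus bundle over a complex projective manifold. We round $d$ down so that it has few binary digits. The resulting bordism class is then congruent, modulo a high power of $2$, to an integer multiple of a product of complex projective spaces. The integer is usually even, so mod $2$ cohomology does not detect the class. We detect it in Drinfeld's deformation ring, a regular local ring in which $2$ has finite order of vanishing.

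\subsection*{Notation}
\begin{center}
\begin{tabular}{c c}
object & symbol\\
\toprule
real dimension of $\KK$ & $\kappa$\\
real dimension of the source & $d=\kappa n$\\
the torus of rank $h=r+1$ and its $2$-torsion subgroup & $T$, $E$\\
addition in a formal group law, and its $2$-series & $+_F$, $[2](x)$\\
the $2$-adic valuation & $v_2$
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Frames and measures}

A map from a ball to $\Gr(\tau,N)$ lifts to a frame with the same differentiability. Nearby frames give nearby maps, and nearby maps have nearby frames. So we work with frames.

A \emph{measure} is a finite sum $\mu=\sum_l c_l\delta_{p_l}$ with $p_l\in\RR^d$ and $c_l\in\KK^\tau$. For a function $\psi$ with values in $\Hom_\KK(\KK^\tau,\KK^m)$ we put
\[
\mu(\psi)=\sum_l\psi(p_l)c_l\in\KK^m .
\]
A frame $f$ is $k$-regular exactly when $\mu(f)\neq0$ for every nonzero measure $\mu$ supported on at most $k$ points of its domain.

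We use standard facts on the dimension of semialgebraic sets \cite{BCR}. In particular, taking the closure does not change the dimension, and a semialgebraic subset of $\RR^m$ of measure zero lies in an algebraic hypersurface.

\subsection{Complex bordism of tori and $2$-tori}

Fix $r\geq1$ and put $h=r+1$. Let $T=(S^1)^h$, with coordinates $t_0,\dots,t_r$, and let $E=\{\pm1\}^h\subset T$. We have $MU^*(BT)=MU^*[[x_0,\dots,x_r]]$, where $x_i$ is the Euler class of the character $t_i$. For $I\subset\{0,\dots,r\}$, let $x_I$ be the formal sum of the $x_i$ with $i\in I$. It is the Euler class of $\prod_{i\in I}t_i$.

The module $MU_*(BT)$ is free on classes $\beta_\ba$ dual to the monomials $x^\ba$. We have $x^\bb\cap\beta_\ba=\beta_{\ba-\bb}$, read as zero if some index is negative. Put
\[
\omega(x)=\sum_{i\geq0}[\CP^i]\,x^i .
\]
Then $\langle x^a,[\CP^{s-1}]\rangle=[\CP^{s-1-a}]$ is the coefficient of $x^{s-1}$ in $x^a\omega(x)$.

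More generally, we have Quillen's formula \cite{Qu}. Let $V$ be a sum of complex line bundles with Euler classes $a_j$. Let $\pi$ be the projection of the bundle of lines in $V$, and let $y$ be the Euler class of $\mathcal O(1)$. Then
\begin{equation}\label{eq:quillen}
\pi_*\bigl(\phi(y)\bigr)=\text{the coefficient of }Z^{-1}\text{ in }\frac{\phi(Z)\,\omega(Z)}{\prod_j(Z+_Fa_j)},
\end{equation}
where the fraction is expanded in powers of the nilpotent elements $a_j$.

The map $BE\to BT$ is a principal bundle with group $T/E$, again a torus. Pulling it back to manifolds over $BT$ defines the transfer
\[
\tr\colon MU_*(BT)\longrightarrow MU_{*+h}(BE),
\]
which commutes with cap products by classes in $MU^*(BT)$.

\begin{lemma}\label{lem:kernel}
The kernel of $\tr$ is $\sum_{i=0}^r[2](x_i)\cap MU_*(BT)$.
\end{lemma}

\begin{proof}
For one circle, the Gysin sequence shows that the transfer identifies the cokernel of $[2](x)\cap-$ on $MU_*(\CP^\infty)$ with $A=\widetilde{MU}_*(B\ZZ/2)$. For $h$ circles, $\tr$ is up to sign the tensor product of $h$ such surjections, followed by the K\"unneth map $A^{\otimes h}\to MU_*(BE)$. It remains to see that this last map is injective.

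By Johnson and Wilson \cite[Corollary~3.3]{JW}, the K\"unneth map
\[
\widetilde{BP}_*(B\ZZ/2)^{\otimes h}\longrightarrow\widetilde{BP}_*\bigl((B\ZZ/2)^{\wedge h}\bigr)
\]
is injective, where the tensor product is over $BP_*$. The group $A$ is $2$-primary torsion, and $2$-local complex bordism is obtained from $BP$ by a free extension of coefficients. The claim follows.
\end{proof}

\subsection{Drinfeld's ring}

The following is the case of level $2$ and height $h$ of \cite[\S4, Proposition~4.3]{Dr}.

\begin{theorem}[Drinfeld]\label{thm:drinfeld}
There are a complete regular local ring $(R,\mm)$ of dimension $h$ and residue characteristic $2$, a formal group law over $R$, and a regular system of parameters $\xi_0,\dots,\xi_r$ such that
\[
[2](X)=(\text{a unit of }R[[X]])\cdot\prod_{I\subset\{0,\dots,r\}}(X-\xi_I).
\]
Here $\xi_I$ is the formal sum of the $\xi_i$ with $i\in I$. In particular $[2](\xi_i)=0$.
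\end{theorem}

Let $\ord$ be the $\mm$-adic order on $R$. It is additive on products, because $R$ is regular. For $I\neq\emptyset$ we have $\xi_I\equiv\sum_{i\in I}\xi_i$ modulo $\mm^2$. Comparing the coefficients of $X$ in Theorem~\ref{thm:drinfeld} therefore gives
\begin{equation}\label{eq:orders}
\ord\xi_I=1\quad(I\neq\emptyset),\qquad \ord2=2^h-1 .
\end{equation}

\section{Symmetric matrices of bounded rank}

In this section we prove Theorem~\ref{thm:matrices}. For an integer $s\geq2$ put
\[
e=h(s-1),\qquad \Pi_s=[(\CP^{s-1})^h]\in MU_{2e}(BT).
\]

\subsection{A criterion for nonvanishing}

\begin{proposition}\label{prop:detect}
Let $\Delta$ be a product of $g$ classes $x_I$ with $I\neq\emptyset$. Let
\[
z=\gamma\,\Pi_s+2^bz',\qquad z'\in MU_{2e}(BT),
\]
where $\gamma$ is a nonzero integer. If $b\geq e+1$ and $s>(2^h-1)v_2(\gamma)+g$, then $\tr(\Delta\cap z)\neq0$.
\end{proposition}

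\begin{proof}
Let $R$ be the ring from Theorem~\ref{thm:drinfeld}. Its formal group law makes it an $MU_*$-algebra. Consider the top local cohomology module
\[
H=R\bigl[(\xi_0\cdots\xi_r)^{-1}\bigr]\Big/\sum_{i=0}^r R\Bigl[\prod_{j\neq i}\xi_j^{-1}\Bigr].
\]
Since the $\xi_i$ form a regular sequence, the class of $y/(\xi_0\cdots\xi_r)^s$, with $y\in R$, is zero exactly when $y\in(\xi_0^s,\dots,\xi_r^s)$.

Define an $MU_*$-linear map
\[
\rho\colon MU_*(BT)\to H,\qquad\rho(\beta_\ba)=\prod_i\xi_i^{-a_i-1}.
\]
It turns the cap product with $x_i$ into multiplication by $\xi_i$. As $[2](\xi_i)=0$, Lemma~\ref{lem:kernel} shows that $\rho$ vanishes on the kernel of $\tr$. So it is enough to prove $\rho(\Delta\cap z)\neq0$.

The class $z'$ involves only those $\beta_\ba$ with $|\ba|\leq e$. Hence $\mm^{e+1}$ annihilates $\rho(z')$, and $2^b\rho(z')=0$. It follows that
\[
\rho(\Delta\cap z)=\frac{\gamma\,\Delta(\xi)\prod_i\omega(\xi_i)}{(\xi_0\cdots\xi_r)^s}.
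\]
Each $\omega(\xi_i)$ is a unit, and so is every odd integer. By \eqref{eq:orders}, the numerator has order $(2^h-1)v_2(\gamma)+g<s$. Thus it does not lie in $(\xi_0^s,\dots,\xi_r^s)\subset\mm^s$.
\end{proof}

\subsection{A congruence for a projective bundle}

Let $q\geq1$ and $\nu$ be integers with $2^\nu>e$. Put
\[
Q=2^\nu q,\qquad m=2rQ-s,\qquad b=\nu-\lfloor\log_2e\rfloor .
\]
Writing $S(\,\cdot\,)$ for the unit sphere, consider
\[
\mathcal S=S(\CC^{Q+s})^r\times S\bigl((\CC^Q)^r\bigr),
\]
with points $(u_1,\dots,u_r;v_1,\dots,v_r)$. The torus $T$ acts freely on $\mathcal S$ by
\[
u_i\mapsto t_iu_i,\qquad v_i\mapsto t_0t_iv_i .
\]
The quotient $Y=\mathcal S/T$ is the bundle of lines in $\bigoplus_{i=1}^r\mathcal O_i(1)^{\oplus Q}$ over $(\CP^{Q+s-1})^r$. The class $x_0$ is the Euler class of its relative $\mathcal O(1)$, and $x_i$ is the Euler class of $\mathcal O_i(1)$ for $i\geq1$. We have
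\[
\dim_\CC Y=r(Q+s-1)+rQ-1=m+e .
\]
Let $z\in MU_{2e}(BT)$ be the image of $x_0^m\cap[Y]$.

\begin{proposition}\label{prop:congruence}
We have $z\equiv\gamma\,\Pi_s$ modulo $2^bMU_{2e}(BT)$, where $\gamma=\binom{-Q}{Q}^r$. Moreover $v_2(\gamma)=r(\alpha(q)-1)$.
\end{proposition}

\begin{proof}
For $p\geq1$, the identity $p\binom{-Q}{p}=-Q\binom{-Q-1}{p-1}$ gives
\begin{equation}\label{eq:binomial}
v_2\tbinom{-Q}{p}\geq\nu-v_2(p).
\end{equation}
In particular $2^b$ divides $\binom{-Q}{p}$ if $1\leq p\leq e$, and also if $1\leq|p-Q|\leq e$.

We compare the pairings of $z$ and $\gamma\,\Pi_s$ with a monomial $x^\ba$. Both lie in $MU_{2(e-|\ba|)}$. So we may compute in the quotient $\Lambda$ of $MU_*$ by all elements of dimension greater than $2e$. The ideal $\Lambda_+$ of elements of positive dimension satisfies $\Lambda_+^{e+1}=0$.

By \eqref{eq:quillen}, $\langle x^\ba,z\rangle$ is the coefficient of $(x_0\cdots x_r)^{-1}$ in
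\begin{equation}\label{eq:integrand}
\frac{x_0^m\,x^\ba\prod_{i=0}^r\omega(x_i)}{\prod_{i=1}^r x_i^{Q+s}\,(x_0+_Fx_i)^Q},
\end{equation}
where $(x_0+_Fx_i)^{-1}$ is expanded in $\Lambda[x_0^{\pm1}][[x_i]]$. In this ring
\[
x_0+_Fx_i=(x_0+x_i)(1+\delta_i),
\]
and the coefficients of $\delta_i$ lie in $\Lambda_+$. Hence
\[
(1+\delta_i)^{-Q}=\sum_{p=0}^e\tbinom{-Q}{p}\delta_i^p\equiv1\pmod{2^b}.
\]
So, modulo $2^b$, we may replace $+_F$ by ordinary addition in \eqref{eq:integrand}.

Now expand $x^\ba\prod_i\omega(x_i)$ into monomials $x^\bb$, and use
\[
(x_0+x_i)^{-Q}=\sum_{p\geq0}\tbinom{-Q}{p}\,x_i^p\,x_0^{-Q-p}.
\]
To obtain $x_i^{-1}$ we must take $p=Q+s-1-b_i$. The exponent of $x_0$ is then $|\bb|-e-1$. Thus only the monomials with $|\bb|=e$ contribute, and each does so with the factor
\[
\prod_{i=1}^r\binom{-Q}{Q+s-1-b_i}.
\]
Here $|s-1-b_i|\leq e$. By \eqref{eq:binomial}, the factor is divisible by $2^b$ unless $b_i=s-1$ for all $i\geq1$. In that case $b_0=s-1$ as well, and the factor is $\gamma$.

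Therefore $\langle x^\ba,z\rangle$ is congruent to $\gamma$ times the coefficient of $(x_0\cdots x_r)^{s-1}$ in $x^\ba\prod_i\omega(x_i)$. That coefficient is $\langle x^\ba,\Pi_s\rangle$, which proves the congruence.

Finally, $\binom{-Q}{Q}=\pm\frac12\binom{2Q}{Q}$, and $v_2\binom{2Q}{Q}=\alpha(Q)=\alpha(q)$.
\end{proof}

\subsection{The equivariant map}

Put $g=\binom r2+r^2$.

\begin{proposition}\label{prop:bound}
Suppose that
\[
s>r(2^h-1)(\alpha(q)-1)+g,\qquad \nu\geq e+1+\log_2e,\qquad d\geq2(Q+s).
\]
Then every $L$ as in Theorem~\ref{thm:matrices} has $M>4rQ-2s$.
\end{proposition}

\begin{proof}
Suppose $M\leq4rQ-2s=2m$, and view $\RR^M$ as a real subspace of $\CC^m$. Fix isometric inclusions $\CC^Q\subset\CC^{Q+s}\subset\RR^d$, and let $\langle\,,\rangle$ be the Hermitian product on $\CC^{Q+s}$. Define $\Phi\colon\mathcal S\to\CC^m\oplus\CC^g$ by
\[
\Phi(u;v)=\Bigl(L\bigl(\textstyle\sum_iu_iv_i\bigr),\ \bigl(\langle u_i,u_j\rangle\bigr)_{i<j},\ \bigl(\langle u_i,v_j\rangle\bigr)_{i,j}\Bigr),
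\]
where the symmetric products are taken over $\RR$.

The map $\Phi$ has no zeros. Indeed, suppose that its last $g$ components vanish. Then the $u_i$ are orthonormal in $\RR^d$ and orthogonal to all $v_j$. Contracting $\sum_ju_jv_j$ with $u_i$ gives a nonzero multiple of $v_i$. Some $v_i$ is nonzero, so $\sum_ju_jv_j\neq0$, and the first component of $\Phi$ does not vanish.

The map $\Phi$ is $E$-equivariant if $E$ acts on the three groups of components by the characters $t_0$, $t_it_j$ and $t_0t_it_j$. All of these are nontrivial on $E$; for $i=j$ the last one equals $t_0$. So the Euler class of the target is the restriction of $x_0^m\Delta$, where $\Delta$ is a product of $g$ classes $x_I$ with $I\neq\emptyset$. Since $\Phi$ gives a section without zeros, $x_0^m\Delta=0$ in $MU^*(\mathcal S/E)$.

The bundle $\mathcal S/E\to Y$ is the pullback of $BE\to BT$. Hence $\tr(\Delta\cap z)$ is the image of $(x_0^m\Delta)\cap[\mathcal S/E]$, and is zero. But $b\geq e+1$, so Propositions~\ref{prop:congruence} and~\ref{prop:detect} show that it is nonzero. This is a contradiction.
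\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Put $\eta=1/(hr2^{h+1})$. For large $d$ take
\[
\nu=\lceil(1-\eta)\log_2d\rceil,\qquad s=\lceil r2^h\eta\log_2d\rceil+g+1,\qquad q=\Bigl\lfloor\frac{d/2-s}{2^\nu}\Bigr\rfloor .
\]
Then $1\leq q\leq d^\eta$, so $\alpha(q)-1\leq\eta\log_2d$. This gives the first hypothesis of Proposition~\ref{prop:bound}. The second holds for large $d$, because $e\leq\frac12\log_2d+O(1)$ and $1-\eta>\frac12$. The third holds by the choice of $q$. Since $Q\geq d/2-s-2^\nu$, we obtain
\[
M>2rd-(4r+2)s-4r\,2^\nu=2rd-O(d^{1-\eta}).
\]
For the last assertion take $q=1$, $s=g+1$ and $d=2(2^\nu+s)$ with $\nu$ large. Then $M>2rd-(4r+2)(g+1)$.
\end{proof}

\section{Construction of stable regular maps}

We project away from the limits of secant spaces, as in \cite{BJJM,JK}. Stability comes from Kergin interpolation.

\begin{proposition}\label{prop:upper}
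For all $\KK,\tau,n,k$ we have $\Nst_\KK(\tau,n,k)\leq(k-1)n+\tau k$.
\end{proposition}

\begin{proof}
Put $N=(k-1)n+\tau k$. Let $\mathrm{Pol}$ be the space of real polynomials on $\RR^d$ of degree less than $k$. Fix a norm on the $\KK$-vector space $W=\mathrm{Pol}^*\otimes_\RR\KK^\tau$. A measure $\mu$ has a class $[\mu]\in W$. If $\mu\neq0$ has at most $k$ points in its support, then $[\mu]\neq0$, since $\mathrm{Pol}$ interpolates at any $k$ points.

Let $\Sigma\subset W$ be the closure of the set of classes of measures $\sum_{l=1}^kc_l\delta_{p_l}$ with $p_1=0$. It is a semialgebraic cone of real dimension at most $d(k-1)+\kappa\tau k=\kappa N$. Its unit sphere therefore has dimension less than $\kappa N$. The $\KK$-linear maps $W\to\KK^N$ which kill a given nonzero vector have real codimension $\kappa N$. Hence a general such map $A$ kills no nonzero element of $\Sigma$. By compactness, there is an $a>0$ with $|A\varphi|\geq a|\varphi|$ on $\Sigma$.

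Define a polynomial frame by $f(p)c=A[c\,\delta_p]$, so that $\mu(f)=A[\mu]$. Translation by $p$ acts on $W$ by a linear operator which tends to the identity as $p\to0$. So there is a closed ball $B$ around $0$ such that
\begin{equation}\label{eq:lower}
|\mu(f)|\geq\tfrac a4\,\bigl|[\mu]\bigr|
\end{equation}
for every measure supported on at most $k$ points of $B$.

Let $\psi$ be smooth on $B$ and let $p_1,\dots,p_k\in B$. The Kergin interpolant \cite{Ke,Mi} is
\[
\sum_{j=1}^k\int_{\Delta^{j-1}}D^{j-1}\psi\Bigl(\sum_{l\leq j}\lambda_lp_l\Bigr)(p-p_1,\dots,p-p_{j-1})\,d\lambda ,
\]
where $\Delta^{j-1}$ is the standard simplex. It is a polynomial in $p$ of degree less than $k$, and it agrees with $\psi$ at every $p_l$. Its coefficients are bounded by a multiple of $\|\psi\|_{C^{k-1}}$, uniformly in the points. Consequently
\[
|\mu(\psi)|\leq C'\,\|\psi\|_{C^{k-1}}\,\bigl|[\mu]\bigr|,
\]
with $C'$ independent of $\mu$. Together with \eqref{eq:lower}, this shows that $f+\psi$ is $k$-regular on $B$ whenever $\|\psi\|_{C^{k-1}}<a/(4C')$.
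\end{proof}

\section{Stable maps need $(k-1)n-o(n)$ dimensions}

Let $\KK,\tau,k$ be as in Theorem~\ref{thm:main}. Write $k=2r+2+\epsilon$ with $r\geq0$ and $\epsilon\in\{0,1\}$. Fix a nonzero $c\in\KK^\tau$. If $\epsilon=1$, then $\kappa\tau\geq2$, and we also fix $c'\in\KK^\tau$ which is linearly independent of $c$ over $\RR$. If $\epsilon=0$, all terms involving $c'$ or $w'$ below are omitted.

\subsection{Limits of order two}

For a tuple $\theta=(u_1,\dots,u_r,v_1,\dots,v_r,w,w')$ of vectors in $\RR^d$, put
\[
\varphi_\theta(\psi)=\Bigl(\sum_{i=1}^rD^2\psi(0)(u_i,v_i)+D\psi(0)w\Bigr)c+\bigl(D\psi(0)w'\bigr)c'.
\]
This depends only on the $2$-jet of $\psi$ at $0$. Let $\Theta$ be the open set of those $\theta$ for which $(\sum_iu_iv_i,w,w')\neq0$. For $\theta\in\Theta$, the tensor $(\sum_iu_iv_i+w)\otimes c+w'\otimes c'$ over $\RR$ is nonzero. So $\varphi_\theta$ is a nonzero $\KK$-linear functional on the polynomials of degree at most two with values in $\Hom_\KK(\KK^\tau,\KK)$.

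For $t>0$ put $u_0=0$ and $v_0=tw-\sum_{i=1}^rv_i$, and define
\[
\mu_{\theta,t}=t^{-3}\sum_{i=0}^rc\,\bigl(\delta_{tu_i+t^2v_i}-\delta_{tu_i}\bigr)+t^{-1}c'\,(\delta_{tw'}-\delta_0).
\]
This measure is supported on at most $2r+2+\epsilon=k$ points.

\begin{lemma}\label{lem:limit}
If $\psi$ is of class $C^2$ near $0$, then $\mu_{\theta,t}(\psi)\to\varphi_\theta(\psi)$ as $t\to0$, uniformly for $\theta$ in compact sets.
\end{lemma}

\begin{proof}
Uniformly for bounded $u$ and $v$ we have
\[
t^{-3}\bigl(\psi(tu+t^2v)-\psi(tu)\bigr)=t^{-1}\int_0^1D\psi(tu+\lambda t^2v)v\,d\lambda=t^{-1}D\psi(0)v+D^2\psi(0)(u,v)+o(1).
\]
Sum over $i=0,\dots,r$, and use $u_0=0$ and $\sum_{i=0}^rv_i=tw$. The term with $c'$ is an ordinary difference quotient.
\end{proof}

Let $J$ be the real vector space of $2$-jets at $0$ of maps $\RR^d\to\Hom_\KK(\KK^\tau,\KK^N)$.

\begin{proposition}\label{prop:transversal}
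Suppose that for every $\jmath\in J$ there is a $\theta\in\Theta$ with $\varphi_\theta(\jmath)=0$. Then there is a nonzero polynomial $P$ on $J$ which vanishes at the $2$-jet of every $C^2$ frame that is $k$-regular near $0$.
\end{proposition}

\begin{proof}
The polynomial map
\[
\Psi\colon J\times\Theta\to\KK^N,\qquad\Psi(\jmath,\theta)=\varphi_\theta(\jmath),
\]
is a submersion, because it is linear and surjective in $\jmath$. The critical values of the projection $\Psi^{-1}(0)\to J$ form a semialgebraic set, which has measure zero by Sard's theorem. Choose $P\neq0$ vanishing on this set. If $P(\jmath)\neq0$, then $0$ is a regular value of $\Psi(\jmath,\cdot)$.

Let $f$ be a $C^2$ frame whose $2$-jet $\jmath$ satisfies $P(\jmath)\neq0$. By assumption $\Psi(\jmath,\theta_0)=0$ for some $\theta_0\in\Theta$. Choose a small closed disc $\mathcal D\subset\Theta$ of dimension $\kappa N$, centred at $\theta_0$, which $\Psi(\jmath,\cdot)$ maps diffeomorphically onto a neighbourhood of $0$.

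By Lemma~\ref{lem:limit}, the continuous maps $\theta\mapsto\mu_{\theta,t}(f)$ converge to $\Psi(\jmath,\cdot)$ uniformly on $\mathcal D$. For small $t$ they therefore have degree $\pm1$ around $0$, and vanish at some $\theta(t)\in\mathcal D$. The functionals $\varphi_\theta$, for $\theta\in\mathcal D$, are bounded away from zero on polynomials of degree at most two. Applying Lemma~\ref{lem:limit} to these polynomials shows that $\mu_{\theta(t),t}\neq0$ for small $t$.

We have found nonzero measures, supported on at most $k$ points arbitrarily close to $0$, which annihilate $f$. So $f$ is not $k$-regular on any neighbourhood of $0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
By translation we may assume $x=0$. We check the hypothesis of Proposition~\ref{prop:transversal}. Suppose it fails for a jet $\jmath$, represented by a frame $f$.

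Taking $u_i=v_i=0$, we see that the real linear map
\[
(w,w')\longmapsto(Df(0)w)c+(Df(0)w')c'\in\KK^N
\]
is injective. Its cokernel has real dimension $M=\kappa N-(1+\epsilon)d$. If $r=0$, this already gives $\kappa N\geq(k-1)d$.

If $r\geq1$, let $L\colon\Sym^2\RR^d\to\RR^M$ send $uv$ to the class of $D^2f(0)(u,v)c$ in the cokernel. A nonzero $\sum_iu_iv_i$ in the kernel of $L$ could be completed by suitable $w,w'$ to a $\theta\in\Theta$ with $\varphi_\theta(\jmath)=0$. So there is none, and Theorem~\ref{thm:matrices} gives
\[
\kappa N\geq(2r+1+\epsilon)d-O(d^{1-\eta})=(k-1)d-O(d^{1-\eta}).
\]
Dividing by $\kappa$, we contradict the assumption on $N$ once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $f$ be a stably $k$-regular frame on a ball centred at $0$, and suppose $N<(k-1)n-Cn^{1-\eta}$. By adding to $f$ an arbitrarily small polynomial of degree at most two, we can arrange that $P$ does not vanish at its $2$-jet. The perturbed frame is $k$-regular by stability, which contradicts Theorem~\ref{thm:pde}.

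For the last assertion, run both proofs with the even values of $d$ for which the error in Theorem~\ref{thm:matrices} is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neighbourly}]
First we show that if $G$ is $r$-neighbourly, then $(1,G)$ is $2r$-regular. Let $\mu\neq0$ be supported on at most $2r$ points and annihilate $(1,G)$. It has weights of both signs, and one sign occurs at no more than $r$ points. Complete these to a set of $r$ points, using points outside the support of $\mu$. Some affine function of $G$ vanishes exactly on this set and is positive elsewhere. The measure $\mu$ does not annihilate it, a contradiction.

Now let $G$ be as in the corollary. If $(G_0,G_1)$ is close to $(1,G)$, then $G_1/G_0$ is close to $G$, so $(G_0,G_1)$ is $2r$-regular. Hence $N+1\geq\Nst_\RR(1,n,2r)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The excluded case}

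Let $\KK=\RR$, $\tau=1$ and let $k$ be odd. Applying Theorem~\ref{thm:main} to $k-1$ gives $\Nst_\RR(1,n,k)\geq(k-2)n-o(n)$. The coefficient $k-2$ cannot in general be raised to $k-1$.

\begin{example}[$k=3$]
The classical map $p\mapsto(1,p,|p|^2)\in\RR^{n+2}$ is stably $3$-regular on the unit ball. Indeed, let $\tilde f$ be $C^2$-close to it and let $p_0$ be a point of the ball. Some combination of the coordinates of $\tilde f$ is $C^2$-close to $|p-p_0|^2$ and vanishes at $p_0$ together with its gradient. This function is strictly convex, hence positive away from $p_0$.

The first coordinate of $\tilde f$ is positive, so a linear dependence on at most three points has weights of both signs. One of the signs occurs at a single point $p_0$, and the function above rules the dependence out. Thus $\Nst_\RR(1,n,3)\leq n+2$, and the parity assumption in Theorem~\ref{thm:main} cannot be dropped.
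\end{example}

\end{document}
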